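\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,microtype}
\usepackage[top=3.5cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
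\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\title[Singular Fourier--Mukai partners]{Singular Fourier--Mukai partners: \\ reducedness, normality, and countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that reducedness and normality are not invariant under Fourier--Mukai equivalences, even for projective local complete intersections.
The same examples rule out Serre's conditions $(R_j)$, isolated singularities, hypersurface singularities, and multiplicity.
This decides a question of Lank for each of these properties.
We also determine how large the set of partners of a singular scheme can be.
There are a projective curve and a projective surface with a single node which have infinitely many partners, whereas every proper scheme over an algebraically closed field has at most countably many.
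The latter removes the hypotheses of smoothness and characteristic zero from a theorem of Anel--To\"{e}n.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}

Our starting point is the following problem, which is posed for proper algebraic spaces in \cite[Question 1.1]{Lank:dimension}.

\begin{question}
\label{q:main}
Which properties of the local rings of a proper scheme are shared by all of its Fourier--Mukai partners?
\end{question}

Let $X$ and $Y$ be proper schemes over a field $k$, and write $p_X$ and $p_Y$ for the projections of $X\times_k Y$.
An object $K\in \Dqc(X\times_k Y)$ defines the \textbf{integral transform}
\begin{displaymath}
\Phi_K\colon \Dqc(X)\to \Dqc(Y),\qquad E\mapsto \mathbf{R}(p_Y)_\ast(p_X^\ast E\otimes^{\mathbf{L}} K).
\end{displaymath}
The scheme $Y$ is a \textbf{Fourier--Mukai partner} of $X$ when some $K\in \Db(X\times_k Y)$ induces an equivalence $\Db(X)\to\Db(Y)$.
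A partnership need not match the points of $X$ with those of $Y$.
Hence, Question~\ref{q:main} concerns conditions imposed on all local rings at once.
It comes with a quantitative companion: how many partners can a singular scheme have?

\subsection{Background}

The answers to Question~\ref{q:main} known to us are positive.
Hern\'{a}ndez Ruip\'{e}rez--L\'{o}pez Mart\'{i}n--Sancho de Salas transferred the Cohen--Macaulay and Gorenstein properties between projective partners under hypotheses on their dimensions \cite[Theorem 4.4]{HLS}.
More recently, smoothness and Gorensteinness \cite{GL}, Krull dimension \cite{Lank:dimension}, and being a local complete intersection \cite{Lank:lci} were shown to be invariant for arbitrary proper partners.
These results leave open the two most basic conditions on a scheme, namely reducedness and normality.

The number of partners is well understood for smooth projective complex varieties.
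A curve is its own only partner, and a surface has finitely many \cite{BM,Kawamata}.
Lesieutre found a threefold with infinitely many \cite{Lesieutre}, and Anel--To\"{e}n proved that there are never more than countably many \cite{AT}.
For the reconstruction of integral singular curves, see \cite{Spence}.

\subsection{Results}

Our examples are projective local complete intersections over $\CC$.
The countability theorem holds over any algebraically closed field.

\subsubsection{Reducedness \& normality}

The first result answers Question~\ref{q:main} negatively for several properties at once.

\begin{theorem}
\label{introthm:local}
For every $n\geq 1$, there are Fourier--Mukai partners $X$ and $Y$, both projective local complete intersections of pure dimension $n$ over $\CC$, with the following properties:
\begin{enumerate}
\item $X$ has exactly one singular point, and its embedding dimension there is $n+2$;
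\item $Y$ has hypersurface singularities, and its singular locus is a projective line;
\item if $n=1$, then $X$ is reduced and $Y$ is not;
\item if $n=2$, then $X$ and $Y$ are integral, $X$ is normal, and $Y$ is not.
\end{enumerate}
\end{theorem}

See Theorem~\ref{thm:local}.
Corollary~\ref{cor:serre} deduces that Serre's condition $(R_j)$ fails to be invariant in every dimension greater than $j$.
The largest multiplicity of a point is not invariant either.

\begin{example}
The smallest case can be described directly.
Take three lines through a point of $\PP^2$.
On the blowup of that point, let $Y$ be the sum of their strict transforms and twice the exceptional curve.
Its partner $X$ is a reduced curve consisting of four rational components through one point, where it is cut out by two quadrics in three variables.
\end{example}

Question~\ref{q:main} is open-ended, and we do not claim a complete list of the invariant local properties.
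In particular, we do not decide whether irreducibility is invariant.

\subsubsection{Finiteness}

For singular schemes, finiteness of the set of partners fails in both of the dimensions where it holds for smooth varieties.

\begin{theorem}
\label{introthm:infinite}
Over $\CC$, each of the following can have infinitely many pairwise nonisomorphic Fourier--Mukai partners:
\begin{enumerate}
\item a connected projective curve which is a local complete intersection;
\item a normal projective surface whose only singularity is one ordinary double point.
\end{enumerate}
\end{theorem}

See Theorems~\ref{thm:curves} and~\ref{thm:surfaces}.
The curves we construct are nonreduced.

\subsubsection{Countability}

Theorem~\ref{introthm:infinite} is as far as the failure of finiteness can go.

\begin{theorem}
\label{introthm:countable}
A proper scheme over an algebraically closed field has at most countably many Fourier--Mukai partners up to isomorphism.
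\end{theorem}

See Corollary~\ref{cor:countable}.
The scheme may be nonreduced and nonprojective, and the characteristic is arbitrary.
More precisely, Theorem~\ref{thm:descent} shows that any algebraically closed field of definition of a proper scheme is a field of definition of all its partners.

\subsubsection{Methods}

The equivalences in Theorem~\ref{introthm:local}, and those between the curves in Theorem~\ref{introthm:infinite}, are nonflat base changes of the Atiyah flop \cite{BO}.
We construct them with the tilting bundles of Van den Bergh \cite{VdB}.
Equivalences between the two projectivizations attached to a square matrix are studied in much greater generality in \cite{JL,Jiang}, and we claim no novelty for that mechanism.
The new point is that a matrix and its transpose can produce very different singularities.
This is related to Orlov's comparison of the singularity categories of complete intersections and hypersurfaces \cite{Orlov}.

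The nodal surfaces rely on the braid relations of Seidel--Thomas \cite{ST}.
Local equivalences between partial resolutions of Kleinian singularities appear in \cite{IW}, and the idea of following an infinite sequence of flops is that of \cite{Lesieutre}.

For Theorem~\ref{introthm:countable}, we show that a kernel from a constant family which is an equivalence on a single fiber forces the target family to be locally trivial.
Here we deform the kernel of the identity functor, as Rouquier does for smooth varieties \cite{Rouquier}; compare also \cite{LieblichOlsson}.
Our kernels need not be perfect, and we use the results on relative perfectness and adjoints from \cite{DLM,GLMP} to keep their convolutions bounded.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Schemes}

Products and isomorphisms of schemes are taken over the ground field, and equivalences are exact and linear over it.
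For a Noetherian scheme $X$, we write $\Dqc(X)$ for the derived category of complexes with quasi-coherent cohomology and $\Db(X)$ for that of complexes with bounded coherent cohomology.
Projective bundles parametrize lines.
A scheme has \textbf{hypersurface singularities} if each of its completed local rings is the quotient of a regular local ring by a principal ideal.
It satisfies $(R_j)$ if its local rings of dimension at most $j$ are regular.

\subsection{Integral transforms}

To exhibit partners among the schemes we consider, it is enough to find an abstract equivalence.

\begin{lemma}
\label{lem:representable}
Let $X$ and $Y$ be projective Cohen--Macaulay schemes over $\CC$ without isolated points.
Every equivalence $\Db(X)\to\Db(Y)$ is isomorphic to $\Phi_K$ for some $K\in\Db(X\times Y)$.
\end{lemma}

\begin{proof}
The hypotheses imply that $\cO_X$ has no nonzero subsheaf with finite support.
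Hence, \cite[Corollary 9.17]{LuntsOrlov} applies.
See also \cite{Ballard}.
\end{proof}

The next lemma shows, in particular, that partnership is a symmetric relation.

\begin{lemma}
\label{lem:inverse}
Let $X$ and $Y$ be proper over a field.
Suppose $K\in\Db(X\times Y)$ induces an equivalence $\Db(X)\to\Db(Y)$.
Then $K$ has finite tor-dimension over $X$ and over $Y$.
Moreover, a quasi-inverse is induced by an object $K^\prime\in\Db(Y\times X)$, which also has finite tor-dimension over each factor.
\end{lemma}

\begin{proof}
An object $E\in\Db(X)$ is perfect exactly when, for each $F\in\Db(X)$, the group $\Hom(E,F[i])$ vanishes for $i\gg 0$.
Thus, $\Phi_K$ preserves perfect complexes as well as bounded coherent ones.
By \cite[Propositions 3.2 and 3.6]{DLM}, these two conditions say that $K$ is relatively perfect over $Y$ and over $X$.
By \cite[Corollary 3.3]{GLMP}, this means that $K$ has finite tor-dimension over each factor.

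For such a kernel, \cite[Proposition 5.4 and Corollary 5.5]{GLMP} provide an object $K^\prime\in\Db(Y\times X)$ such that $\Phi_{K^\prime}$ is right adjoint to $\Phi_K$ on $\Db$.
An adjoint of an equivalence is a quasi-inverse, so the first paragraph applies to $K^\prime$ as well.
\end{proof}

\section{Determinantal flops}
\label{sec:flops}

\subsection{The local model}

\begin{setup}
\label{setup:matrix}
Let $R$ be a Cohen--Macaulay $\CC$-algebra of finite type.
Consider a matrix over $R$ and its adjugate,
\begin{displaymath}
\varphi=\begin{pmatrix} a & b\\ c & d\end{pmatrix},\qquad
\adj(\varphi)=\begin{pmatrix} d & -b\\ -c & a\end{pmatrix}.
\end{displaymath}
Set $\delta:=ad-bc$ and $I:=(a,b,c,d)$.
Assume that $\varphi$ is \textbf{admissible}, meaning that $\delta$ is a nonzerodivisor and every prime containing $I$ has height at least two.
Put $Z_\varphi:=\Spec(R/\delta)$ and $Z_\varphi^\circ:=Z_\varphi\setminus V(I)$.
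Using a column $s=(s_1,s_2)^{\mathsf{T}}$ and a row $w=(w_1,w_2)$ of homogeneous coordinates, define
\begin{displaymath}
X_\varphi:=\{\varphi s=0\}\subseteq\PP^1_R,\qquad Y_\varphi:=\{w\varphi=0\}\subseteq\PP^1_R.
\end{displaymath}
\end{setup}

Note that $Y_\varphi=X_{\varphi^{\mathsf{T}}}$.
As $\adj(\varphi)\varphi=\delta$, both schemes map to $Z_\varphi$.
Both maps are isomorphisms over $Z^\circ_\varphi$.
For instance, where $a$ is invertible, the equations of $X_\varphi$ become $s_1/s_2=-b/a$ and $\delta=0$.

Consider the Euler sequence on $X_\varphi$,
\begin{equation}
\label{eq:euler}
0\to\cO(-1)\xrightarrow{(s_1,s_2)^{\mathsf{T}}}\cO^{\oplus 2}\xrightarrow{(s_2,\,-s_1)}\cO(1)\to 0.
\end{equation}
The second map kills both columns of $\adj(\varphi)$.
Hence, there are unique sections $\sigma_1,\sigma_2$ of $\cO_{X_\varphi}(-1)$ with $s_i\sigma_j=\adj(\varphi)_{ij}$.
Likewise, there are unique sections $\tau_1,\tau_2$ of $\cO_{Y_\varphi}(-1)$ with $\tau_iw_j=\adj(\varphi)_{ij}$.
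Over $Z^\circ_\varphi$, the row $\sigma=(\sigma_1,\sigma_2)$ generates $\cO_{X_\varphi}(-1)$ and satisfies $\sigma\varphi=0$.
It therefore determines an isomorphism
\begin{equation}
\label{eq:iota}
\iota_\varphi\colon\cO_{Y_\varphi}(1)|_{Z^\circ_\varphi}\to\cO_{X_\varphi}(-1)|_{Z^\circ_\varphi},\qquad w_j\mapsto\sigma_j.
\end{equation}
Under the dual isomorphism, $\tau_i$ corresponds to $s_i$.

\begin{lemma}
\label{lem:sections}
In Setup~\ref{setup:matrix}, the following hold:
\begin{enumerate}
\item \label{lem:sections1} $X_\varphi\subseteq\PP^1_R$ is a regular immersion of codimension two;
\item \label{lem:sections2} for $e\in\{-1,0,1\}$, the sheaf $\cO_{X_\varphi}(e)$ has no higher cohomology, and its global sections inject into its sections over $Z^\circ_\varphi$;
\item \label{lem:sections3} $H^0(\cO_{X_\varphi})=R/\delta$, the module $H^0(\cO_{X_\varphi}(1))$ is generated by $s_1,s_2$, and the module $H^0(\cO_{X_\varphi}(-1))$ is generated by $\sigma_1,\sigma_2$.
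\end{enumerate}
The analogous statements hold for $Y_\varphi$ and the sections $w_j$ and $\tau_i$.
\end{lemma}

\begin{proof}
The scheme $X_\varphi$ is the union of a copy of $Z^\circ_\varphi$ and of $\PP^1_{R/I}$.
Each has codimension at least two in the Cohen--Macaulay scheme $\PP^1_R$.
Thus, the two defining equations form a regular sequence along $X_\varphi$, which gives \eqref{lem:sections1}.

The ideal sheaf $\mathcal{J}$ of $X_\varphi$ consequently has a resolution
\begin{displaymath}
0\to\cO_{\PP^1_R}(-2)\to\cO_{\PP^1_R}(-1)^{\oplus 2}\to\mathcal{J}\to 0.
\end{displaymath}
It shows that $\mathcal{J}$ and $\mathcal{J}(1)$ have no higher cohomology, that $H^0(\mathcal{J})\cong R$, and that $H^0(\mathcal{J}(1))$ is free on $as_1+bs_2$ and $cs_1+ds_2$.
Hence, $\cO_{X_\varphi}$ and $\cO_{X_\varphi}(1)$ have no higher cohomology, and there are exact sequences
\begin{equation}
\label{eq:presentations}
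\begin{gathered}
0\to R\to R\to H^0(\cO_{X_\varphi})\to 0,\\
0\to R^{\oplus 2}\xrightarrow{\varphi^{\mathsf{T}}} Rs_1\oplus Rs_2\to H^0(\cO_{X_\varphi}(1))\to 0.
\end{gathered}
\end{equation}
Since $R$ is Cohen--Macaulay and $\varphi$ is admissible, $H^0_I(R)=H^1_I(R)=0$.
So the cokernel of an injective map of finite free $R$-modules has no $I$-power torsion.
Applied to \eqref{eq:presentations}, this proves the injectivity in \eqref{lem:sections2} for $e=0,1$.
Applied also to $R/\delta$, it shows that both $H^0(\cO_{X_\varphi})$ and $R/\delta$ equal the image of $R$ in $H^0(\cO_{Z^\circ_\varphi})$.

It remains to treat $e=-1$.
The second map of \eqref{eq:euler} is surjective on global sections, so $\cO_{X_\varphi}(-1)$ has no higher cohomology.
Moreover, $H^0(\cO_{X_\varphi}(-1))$ is the submodule of $(R/\delta)^{\oplus 2}$ formed by the pairs $(p_1,p_2)$ with $p_1s_2-p_2s_1=0$.
In particular, it has no $I$-power torsion.
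By \eqref{eq:presentations}, it is generated by $(d,-c)$ and $(-b,a)$, which are the images of $\sigma_1$ and $\sigma_2$.
The statements for $Y_\varphi$ follow by transposing $\varphi$.
\end{proof}

\subsection{Gluing}

\begin{setup}
\label{setup:flop}
Let $\pi\colon X\to Z$ and $\pi^\prime\colon Y\to Z$ be proper morphisms of separated $\CC$-schemes of finite type which are isomorphisms over an open subscheme $Z^\circ\subseteq Z$.
Let $L$ and $L^\prime$ be line bundles on $X$ and $Y$, and let $\iota\colon L^\prime|_{Z^\circ}\to L^{-1}|_{Z^\circ}$ be an isomorphism.
Assume that each point of $Z\setminus Z^\circ$ has an open neighborhood over which $(Z,Z^\circ,X,Y,L,L^\prime,\iota)$ is isomorphic to
\begin{displaymath}
(Z_\varphi,Z_\varphi^\circ,X_\varphi,Y_\varphi,\cO(1),\cO(1),\iota_\varphi)
\end{displaymath}
for some admissible matrix $\varphi$.
\end{setup}

We do not require $Z^\circ$ to be dense in $X$ or $Y$.
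For curves, an entire irreducible component will be contracted on each side.

\begin{proposition}
\label{prop:flop}
In Setup~\ref{setup:flop}, there is an equivalence $\Db(X)\cong\Db(Y)$.
\end{proposition}

\begin{proof}
Set $T:=\cO_X\oplus L$ and $T^\prime:=\cO_Y\oplus(L^\prime)^{-1}$.
Consider the coherent $\cO_Z$-algebras $\mathcal{A}:=\pi_\ast\sEnd(T)$ and $\mathcal{A}^\prime:=\pi^\prime_\ast\sEnd(T^\prime)$.

We first show $\mathcal{A}\cong\mathcal{A}^\prime$.
Write $j\colon Z^\circ\to Z$ for the inclusion, and use $\iota$ to identify $T|_{Z^\circ}$ with $T^\prime|_{Z^\circ}$.
By Lemma~\ref{lem:sections}\eqref{lem:sections2}, restriction embeds both $\mathcal{A}$ and $\mathcal{A}^\prime$ as subalgebras of $j_\ast\sEnd(T|_{Z^\circ})$.
They agree over $Z^\circ$.
Over a chart $Z_\varphi$, Lemma~\ref{lem:sections}\eqref{lem:sections3} shows that the diagonal blocks of both are $R/\delta$.
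The off-diagonal blocks of $\mathcal{A}$ are generated by the $s_i$ and by the $\sigma_j$, and the corresponding blocks of $\mathcal{A}^\prime$ are generated by the $\tau_i$ and by the $w_j$.
These generators match under \eqref{eq:iota}, so the two subalgebras coincide.

Next, we show that $\mathbf{R}\pi_\ast\sHom(T,-)$ is an equivalence from $\Db(X)$ to the derived category $\Db(Z,\mathcal{A})$ of complexes of right $\mathcal{A}$-modules with bounded coherent cohomology.
On complexes with quasi-coherent cohomology, this functor has the left adjoint $\pi^{-1}(-)\otimes^{\mathbf{L}}_{\pi^{-1}\mathcal{A}}T$.
Invertibility of the unit and counit is local on $Z$, and so is having bounded coherent cohomology.
Over $Z^\circ$, the assertion is Morita theory.
Hence, we may assume $Z=Z_\varphi$.

Let $E\in\Dqc(X_\varphi)$, regarded as a complex on $\PP^1_R$.
The resolution of the diagonal of $\PP^1_R$ gives a distinguished triangle
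\begin{equation}
\label{eq:beilinson}
\mathbf{R}\Gamma(E(-1))\otimes_R\cO(-1)\to\mathbf{R}\Gamma(E)\otimes_R\cO\to E\to\mathbf{R}\Gamma(E(-1))\otimes_R\cO(-1)[1].
\end{equation}
Since $\mathbf{R}\!\Hom(T,E)=\mathbf{R}\Gamma(E)\oplus\mathbf{R}\Gamma(E(-1))$, the bundle $T$ is a compact generator of $\Dqc(X_\varphi)$.
It has no higher self-extensions by Lemma~\ref{lem:sections}\eqref{lem:sections2}.
Therefore, $\mathbf{R}\!\Hom(T,-)$ is an equivalence from $\Dqc(X_\varphi)$ to the derived category of right $\operatorname{End}(T)$-modules \cite{Keller}.
By properness and \eqref{eq:beilinson}, $E$ lies in $\Db(X_\varphi)$ exactly when $\mathbf{R}\!\Hom(T,E)$ has bounded and finitely generated cohomology.

The bundle $T^\prime$ is a twist of $\cO_Y\oplus L^\prime$, so the same reasoning applies to it.
Altogether, $\Db(X)\cong\Db(Z,\mathcal{A})\cong\Db(Z,\mathcal{A}^\prime)\cong\Db(Y)$.
\end{proof}

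\section{Reducedness \& normality}
\label{sec:local}

\begin{setup}
\label{setup:cone}
Fix $n\geq 1$ and $m\geq 2$.
Let $S:=\PP^{n+1}_\CC$ have coordinates $x_0,\dots,x_{n+1}$, and let $o:=[1:0:\dots:0]$.
Choose general forms $f$ and $g$ of degree $m$ in $x_1,\dots,x_{n+1}$, and consider
\begin{displaymath}
\varphi=\begin{pmatrix} x_1 & f\\ x_2 & g\end{pmatrix}\colon\ \mathcal{E}:=\cO_S(-1)\oplus\cO_S(-m)\to\cO_S^{\oplus 2}.
\end{displaymath}
Let $Z\subseteq S$ be the hypersurface $x_1g-x_2f=0$, and let $Z^\circ\subseteq Z$ be the locus where $\varphi\neq 0$.
Define
\begin{displaymath}
\begin{aligned}
X&:=\{x_1s_1+fs_2=x_2s_1+gs_2=0\}\subseteq\PP_S(\mathcal{E}),\\
Y&:=\{w_1x_1+w_2x_2=w_1f+w_2g=0\}\subseteq S\times\PP^1.
\end{aligned}
\end{displaymath}
\end{setup}

\begin{lemma}
\label{lem:cone_partners}
In Setup~\ref{setup:cone}, $X$ and $Y$ are local complete intersections of pure dimension $n$, and they are Fourier--Mukai partners.
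\end{lemma}

\begin{proof}
On each standard affine chart of $S$, the matrix $\varphi$ is admissible.
Indeed, its determinant is nonzero, and $x_1,x_2$ are among its entries.
The first claim now follows from Lemma~\ref{lem:sections}\eqref{lem:sections1}.

The adjugate of $\varphi$ is a morphism $\cO_S^{\oplus 2}\to\mathcal{E}(m+1)$.
Over $Z^\circ$, it factors uniquely as
\begin{displaymath}
\cO^{\oplus 2}\xrightarrow{w}\cO_Y(1)\xrightarrow{\ \cong\ }\cO_X(-1)\otimes\cO_S(m+1)\xrightarrow{s}\mathcal{E}(m+1),
\end{displaymath}
where $\cO_X(1)$ and $\cO_Y(1)$ denote the relative hyperplane bundles over $S$.
On the charts, the middle arrow is \eqref{eq:iota}.
So we are in Setup~\ref{setup:flop} with $L=\cO_X(1)$ and $L^\prime=\cO_Y(1)\otimes\cO_S(-m-1)$.
Apply Proposition~\ref{prop:flop} and Lemma~\ref{lem:representable}.
\end{proof}

\begin{lemma}
\label{lem:bertini}
In Setup~\ref{setup:cone}, the preimages of $S\setminus\{o\}$ in $X$ and $Y$ are smooth over $\CC$.
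If $n\geq 2$, then $X$ and $Y$ are integral.
\end{lemma}

\begin{proof}
Projection from $o$ makes $S\setminus\{o\}$ an $\mathbb{A}^1$-bundle over $\PP^n$, and $\varphi$ is pulled back from $\PP^n$.
Thus, the two preimages are $\mathbb{A}^1$-bundles over the schemes $\overline{X}$ and $\overline{Y}$ defined over $\PP^n$ by the same equations.

The divisor $B:=\{w_1x_1+w_2x_2=0\}\subseteq\PP^n\times\PP^1$ is a $\PP^{n-1}$-bundle over $\PP^1$.
The scheme $\overline{Y}$ is cut out on $B$ by a general section of the very ample bundle $\cO(m,1)$.
By Bertini's theorem, $\overline{Y}$ is smooth, and it is irreducible if $n\geq 2$.

Fix a point of the projective bundle containing $\overline{X}$ at which $s_2\neq 0$.
The values of the two equations at this point depend on $(f,g)$ through a surjective affine map.
Hence, the universal zero locus over $\{s_2\neq 0\}$ is smooth, and generic smoothness shows that $\overline{X}\cap\{s_2\neq 0\}$ is smooth.
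At a point of $\overline{X}$ with $s_2=0$, we may take $s_1=1$, and then $x_1=x_2=0$.
The differentials of the equations are $dx_1+f\,ds_2$ and $dx_2+g\,ds_2$, which are independent.
So $\overline{X}$ is smooth.

Suppose $n\geq 2$.
The fibers over $o$ are projective lines, so they contain no component of $X$ or $Y$.
Thus, $Y$ is irreducible, and so is its image $Z$.
The set $Z\setminus Z^\circ=\{x_1=x_2=f=g=0\}$ has dimension $\max\{0,n-3\}$, so its preimage in $X$ has dimension less than $n$.
Hence, $Z^\circ$ is dense in $X$, and $X$ is irreducible too.
Both schemes are Cohen--Macaulay and generically smooth, and therefore reduced.
\end{proof}

\begin{theorem}
\label{thm:local}
The Fourier--Mukai partners $X$ and $Y$ of Setup~\ref{setup:cone} have the following properties:
\begin{enumerate}
\item \label{thm:local1} $X$ has exactly one singular point, and its embedding dimension there is $n+2$;
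\item \label{thm:local2} $Y$ has hypersurface singularities, and its singular locus is the line $\ell:=\{o\}\times\PP^1$;
\item \label{thm:local3} if $n=1$, then $X$ is reduced, whereas $\ell$ is a component of $Y$ of multiplicity $m$;
\item \label{thm:local4} if $n=2$, then $X$ and $Y$ are integral, $X$ is normal, and $Y$ is not;
\item \label{thm:local5} if $m=2$, then $X$ has a point of multiplicity at least four, whereas every point of $Y$ has multiplicity at most three.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bertini}, all singular points lie over $o$.
We work in the chart $x_0=1$, where $f$ and $g$ vanish to order $m\geq 2$ at $o$.

Where $s_1=1$, the equations of $X$ are $x_1+fs_2$ and $x_2+gs_2$.
Their differentials along the fiber over $o$ are $dx_1$ and $dx_2$, so $X$ is smooth there.
Only the point $s=[0:1]$ of that fiber remains.
Near it, with $t=s_1/s_2$, we have
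\begin{displaymath}
X=\{tx_1+f=tx_2+g=0\}\subseteq\mathbb{A}^{n+2}.
\end{displaymath}
Both equations vanish to order at least two at the origin.
This proves \eqref{thm:local1}, and shows that the multiplicity of this complete intersection at the origin is at least four.

Now consider the chart $w_1=1$ of $Y$; the chart $w_2=1$ is symmetric.
Write $t=w_2$.
The first equation gives $x_1=-tx_2$.
So $Y$ is the hypersurface in $\mathbb{A}^{n+1}$ defined by
\begin{displaymath}
F(t;x_2,\dots,x_{n+1}):=(f+tg)(-tx_2,x_2,\dots,x_{n+1}).
\end{displaymath}
The polynomial $F$ is nonzero because $\dim Y=n$.
It is homogeneous of degree $m\geq 2$ in $x_2,\dots,x_{n+1}$, and these variables generate the ideal of $\ell$.
This proves \eqref{thm:local2}.

If $n=1$, then $F=x_2^m\,p(t)$ for a nonzero polynomial $p$, so $\ell$ has multiplicity $m$ in $Y$.
On the other hand, $X$ is Cohen--Macaulay and generically smooth, and hence reduced.
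If $n=2$, then Serre's criterion shows that $X$ is normal, while $Y$ is singular in codimension one.
Together with Lemma~\ref{lem:bertini}, this gives \eqref{thm:local3} and \eqref{thm:local4}.

Finally, let $m=2$.
If $n=1$, the roots of $p$ are simple because $\overline{Y}$ is smooth, so $F$ has order at most three at each point.
If $n\geq 2$, the irreducible ample divisor $\overline{Y}\subseteq B$ contains no fiber of $B\to\PP^1$.
Hence, $F(t_0;-)$ is a nonzero quadratic form for every $t_0$, and $F$ has order two at each point of $\ell$.
This proves \eqref{thm:local5}.
\end{proof}

\begin{corollary}
\label{cor:serre}
Let $d>j\geq 0$.
There are Fourier--Mukai partners, both projective local complete intersections of pure dimension $d$ over $\CC$, exactly one of which satisfies $(R_j)$.
In particular, reducedness is not invariant in any positive dimension, and normality is not invariant for integral schemes in any dimension at least two.
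\end{corollary}

\begin{proof}
Take $n=j+1$ in Theorem~\ref{thm:local}, and set $P:=\PP^{d-n}$.
The singular loci of $X\times P$ and $Y\times P$ have codimensions $j+1$ and $j$.
So it suffices to show that these products are partners.

Let $K$ be the kernel of an equivalence $\Db(X)\to\Db(Y)$.
By Lemma~\ref{lem:inverse} and flat base change, the pullback of $K$ to $(X\times P)\times_P(Y\times P)$ has finite tor-dimension over both factors.
For such kernels, an integral transform between proper flat families over a separated Noetherian base is an equivalence on $\Db$ once it is so on every closed fiber \cite[Corollary 3.3 and Theorem 6.11]{GLMP}.
Here every closed fiber is $\Phi_K$.
Pushing the kernel forward to the product over $\CC$ gives the desired partnership.
\end{proof}

\section{Infinitely many partners}
\label{sec:infinite}

\subsection{Curves}

We thicken a triangle of projective lines over an Artinian ring, and glue it with a monodromy of infinite order.

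\begin{setup}
\label{setup:cycle}
Let $A:=\CC[x,y]/(x^2,y^2)$, with maximal ideal $\mathfrak{m}$.
Let $\gamma$ be the automorphism of $A$ given by $\gamma(x)=2x$ and $\gamma(y)=y$.
Extend a triple $z=(z_0,z_1,z_2)$ of elements of $\mathfrak{m}$ to a sequence $(z_i)_{i\in\ZZ}$ by the rule $z_{i+3}=\gamma(z_i)$, and set
\begin{displaymath}
U_i:=\Spec A[u_i,v_i]/(u_iv_i-z_i).
\end{displaymath}
Since $z_i$ is nilpotent, $U_i$ contains the disjoint open subschemes $D(u_i)=\Spec A[u_i^{\pm 1}]$ and $D(v_i)=\Spec A[v_i^{\pm 1}]$.
Glue $D(v_i)$ to $D(u_{i+1})$ over $A$ by $v_i=u_{i+1}^{-1}$.
The result is a flat $A$-scheme $\widetilde{C}(z)$ whose closed fiber is an infinite nodal chain of projective lines.

The assignments $u_i\mapsto u_{i+3}$, $v_i\mapsto v_{i+3}$, and $a\mapsto\gamma(a)$ for $a\in A$ define an action of $\ZZ$ on $\widetilde{C}(z)$.
Each $U_i\cup U_{i+1}$ is disjoint from its nontrivial translates.
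Hence, the quotient $C(z):=\widetilde{C}(z)/\ZZ$ is a scheme, and it contains $U_i\cup U_{i+1}$ as an open subscheme.
\end{setup}

The charts show that $C(z)$ is a local complete intersection of dimension one over $\CC$.
Its reduction is a cycle of three projective lines.
Thus, $C(z)$ is connected and proper, and a proper curve is projective.

\begin{lemma}
\label{lem:swap}
In Setup~\ref{setup:cycle}, there is an equivalence
\begin{displaymath}
\Db(C(z_0,z_1,z_2))\cong\Db(C(z_1,z_0,z_2)).
\end{displaymath}
\end{lemma}

\begin{proof}
Over $R=A[u,v]$, consider the admissible matrix
\begin{displaymath}
\varphi=\begin{pmatrix} u & -z_0\\ -z_1 & v\end{pmatrix}.
\end{displaymath}
The equations of $X_\varphi$ are $us_1=z_0s_2$ and $vs_2=z_1s_1$.
The chart $s_2=1$ is $U_0$, with $(u_0,v_0)=(u,s_1)$.
The chart $s_1=1$ is $U_1$, with $(u_1,v_1)=(s_2,v)$.
So $X_\varphi$ is the open subscheme $U_0\cup U_1$ of $X:=C(z_0,z_1,z_2)$.
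Transposing $\varphi$ exchanges $z_0$ and $z_1$, so $Y_\varphi$ is the corresponding open subscheme of $Y:=C(z_1,z_0,z_2)$.

In both curves, the remaining chart $U_2$ is attached along
\begin{displaymath}
Z^\circ_\varphi=\Spec A[u^{\pm 1}]\sqcup\Spec A[v^{\pm 1}]
\end{displaymath}
by the same gluing maps.
Use these maps to attach $U_2$ to $Z_\varphi$, and call the resulting curve $Z$.
We obtain proper morphisms $X\to Z\leftarrow Y$ which are isomorphisms over $Z^\circ:=U_2$.

The bundle $\cO_{X_\varphi}(1)$ is trivial on $Z^\circ_\varphi$, being generated by $s_2$ where $u$ is invertible and by $s_1$ where $v$ is invertible.
So it extends to a line bundle $L$ on $X$.
Define $L^\prime$ on $Y$ by gluing $\cO_{Y_\varphi}(1)$ to $L^{-1}|_{Z^\circ}$ along $\iota_\varphi$.
We are now in Setup~\ref{setup:flop}, and Proposition~\ref{prop:flop} applies.
\end{proof}

\begin{lemma}
\label{lem:cycle_invariant}
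In Setup~\ref{setup:cycle}, suppose $C(z)\cong C(z^\prime)$.
Then there are an automorphism $h$ of $A$, a sign $\epsilon$, and an integer $c$ such that $h(z_iA)=z^\prime_{\epsilon i+c}A$ for all $i\in\ZZ$.
\end{lemma}

\begin{proof}
The map $\widetilde{C}(z)\to C(z)$ is a local isomorphism and a covering for the Zariski topology.
It is the universal such covering.
Indeed, a locally constant sheaf is constant on each irreducible component, and the dual graph of $\widetilde{C}(z)$ is a tree.
Hence, the given isomorphism lifts to an isomorphism $\widetilde{C}(z)\cong\widetilde{C}(z^\prime)$.
It preserves adjacency, so it acts on the indices of the nodes by $i\mapsto\epsilon i+c$.

We claim that $H^0(\widetilde{C}(z),\cO)=A$.
Global functions on the closed fiber are constant.
By flatness and induction on length, $H^0(\cO\otimes_A N)$ has length at most that of $N$ for each finite $A$-module $N$.
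As $A$ injects into $H^0(\cO)$, the claim follows.

Consequently, the lifted isomorphism is semilinear for an automorphism $h$ of $A$.
It thus preserves the first Fitting ideal of the sheaf of differentials relative to $A$.
On $U_i$, this ideal is $(u_i,v_i)$, and the quotient by it is $A/z_iA$.
Comparing annihilators in $A$ gives the result.
\end{proof}

\begin{theorem}
\label{thm:curves}
In Setup~\ref{setup:cycle}, the projective curves
\begin{displaymath}
C_j:=C(2^jx+y,\ x+y,\ 0),\qquad j\geq 0,
\end{displaymath}
are pairwise nonisomorphic Fourier--Mukai partners.
\end{theorem}

\begin{proof}
Shifting all indices by one gives an isomorphism
\begin{displaymath}
C(z_0,z_1,z_2)\cong C(z_1,z_2,\gamma(z_0)).
\end{displaymath}
By Lemma~\ref{lem:swap}, exchanging the first two entries of a triple preserves $\Db$.
Conjugating by the shift, the same holds for the last two entries.
Hence, $C(z_1,z_2,\gamma(z_0))$ is derived equivalent to $C(\gamma(z_0),z_1,z_2)$.
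It follows that $\Db(C_j)\cong\Db(C_{j+1})$ for all $j$.
By Lemma~\ref{lem:representable}, any two of the $C_j$ are partners.

The sequence attached to $C_j$ is
\begin{displaymath}
z_{3i}=2^{i+j}x+y,\qquad z_{3i+1}=2^ix+y,\qquad z_{3i+2}=0.
\end{displaymath}
The ideals $(2^ix+y)A$, for $i\in\ZZ$, are distinct, because their images in $\mathfrak{m}/\mathfrak{m}^2$ are distinct.
So each nonzero ideal in the sequence $(z_iA)_{i\in\ZZ}$ occurs exactly twice, at indices differing by $3j+1$.
By Lemma~\ref{lem:cycle_invariant}, the isomorphism class of $C_j$ determines this difference, and thus $j$.
\end{proof}

\subsection{Surfaces}

A \textbf{$(-2)$-curve} on a smooth projective complex surface $S$ is a smooth rational curve $C$ with $C^2=-2$.
It can be contracted by a morphism $\pi\colon S\to S_C$ to a normal projective surface whose only singularity is one ordinary double point \cite{Artin}.

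\begin{lemma}
\label{lem:quotient}
The functor $\mathbf{R}\pi_\ast$ identifies $\Db(S_C)$ with the Verdier quotient of $\Db(S)$ by the thick subcategory generated by $\cO_C(-1)$.
\end{lemma}

\begin{proof}
For a resolution of a quasi-projective complex variety with quotient singularities, $\mathbf{R}\pi_\ast$ is a Verdier localization on $\Db$ \cite[Theorem 2.30]{PS}.
We compute its kernel, which certainly contains $\cO_C(-1)$.
As $R^i\pi_\ast$ vanishes on coherent sheaves for $i\geq 2$, a complex belongs to the kernel exactly when its cohomology sheaves do.

Let $F$ be a coherent sheaf in the kernel.
It is supported on $C$ and has no cohomology.
Write $\mathcal{I}$ for the ideal of $C$, and put $F_i:=\mathcal{I}^iF/\mathcal{I}^{i+1}F$.
Since $H^1(F_0)=0$, the line bundle summands of $F_0$ have degree at least $-1$.
Since $\mathcal{I}/\mathcal{I}^2\cong\cO_C(2)$, the sheaf $F_i$ is a quotient of $F_0(2i)$, so its line bundle summands have degree at least $2i-1$.
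Now $\sum_i\chi(F_i)=\chi(F)=0$ forces $F_i=0$ for $i\geq 1$, and forces $F_0$ to be a sum of copies of $\cO_C(-1)$.
\end{proof}

\begin{lemma}
\label{lem:braid}
Let $C$ and $D$ be $(-2)$-curves on $S$ with $C\cdot D=1$.
Then $S_C$ and $S_D$ are Fourier--Mukai partners.
\end{lemma}

\begin{proof}
The sheaves $E:=\cO_C(-1)$ and $F:=\cO_D(-1)$ are spherical, so the twists $T_E$ and $T_F$ are autoequivalences of $\Db(S)$ \cite{ST}.
The two curves meet transversally in one point, so $\mathbf{R}\!\Hom(F,E)\cong\CC[-1]$.
Let $G$ be the nonsplit extension of $F$ by $E$.
The defining triangles of the twists give
\begin{displaymath}
T_F(E)\cong\operatorname{cone}(F[-1]\to E)\cong G\cong\operatorname{cone}(F\to E[1])[-1]\cong T_E^{-1}(F).
\end{displaymath}
Thus, $T_ET_F$ sends $E$ to $F$.
By Lemma~\ref{lem:quotient}, it induces an equivalence $\Db(S_C)\to\Db(S_D)$.
Conclude with Lemma~\ref{lem:representable}.
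\end{proof}

\begin{theorem}
\label{thm:surfaces}
There is a normal projective complex surface, singular only at one ordinary double point, which has infinitely many pairwise nonisomorphic Fourier--Mukai partners.
\end{theorem}

\begin{proof}
Let $E$ be an elliptic curve, and let $V$ be the Kummer K3 surface of $E\times E$.
Let $D\subseteq V$ be the exceptional curve over the origin.
For $j\geq 1$, the graph of multiplication by $j$ is a smooth curve in $E\times E$ which passes through the origin and is stable under $-1$.
The strict transform of its image is a smooth rational curve $\Gamma_j\subseteq V$ meeting $D$ transversally in one point.
The $\Gamma_j$ are distinct $(-2)$-curves.

Since $V$ is projective and has no nonzero vector fields, $\operatorname{Aut}(V)$ is countable.
So we may choose a point $p\in V$ which lies neither on $D$ nor on any $\Gamma_j$, and which is fixed by no nontrivial automorphism.
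Let $S$ be the blowup of $V$ at $p$.
An automorphism of $S$ descends to an automorphism of its minimal model $V$ fixing $p$.
Hence, $\operatorname{Aut}(S)$ is trivial.

Regard $D$ and the $\Gamma_j$ as $(-2)$-curves on $S$.
By Lemma~\ref{lem:braid}, every $S_{\Gamma_j}$ is a partner of $S_D$.
An isomorphism $S_{\Gamma_i}\cong S_{\Gamma_j}$ lifts to minimal resolutions, giving an automorphism of $S$ which carries $\Gamma_i$ to $\Gamma_j$.
This forces $i=j$.
\end{proof}

\section{Rigidity \& countability}
\label{sec:countable}

Throughout this section, $k$ is an algebraically closed field of any characteristic.

\begin{lemma}
\label{lem:rank_one}
Let $g\colon V\to T$ be a finite morphism of Noetherian schemes, and let $F$ be a coherent sheaf on $V$ with zero annihilator.
If $g_\ast F$ is a line bundle, then $g$ is an isomorphism.
\end{lemma}

\begin{proof}
The composite $\cO_T\to g_\ast\cO_V\to\sEnd(g_\ast F)=\cO_T$ is the identity, and the second map is injective.
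Hence, both maps are isomorphisms.
\end{proof}

The following is a variant of \cite[Lemma 4.3]{Bridgeland}.
Note that the complex need not be perfect.

\begin{lemma}
\label{lem:points}
Let $\rho\colon W\to T$ be a proper flat morphism of $k$-schemes of finite type, and let $P\in\Db(W)$.
Let $\Sigma$ be a set of closed points of $T$.
Suppose that, for each $t\in\Sigma$, the derived restriction of $P$ to $W_t$ is a sheaf of length one.
Then, over an open subscheme containing $\Sigma$, we have $P\cong\sigma_\ast L$ for a section $\sigma$ of $\rho$ and a line bundle $L$.
\end{lemma}

\begin{proof}
Fix $t\in\Sigma$ and a point $w\in W_t$ with $P_w\not\cong 0$.
As $\rho$ is flat, the hypothesis says that $P_w\otimes^{\mathbf{L}}_{\cO_{T,t}}k$ is concentrated in degree zero.
By Nakayama's lemma, the top cohomology of $P_w$ is in degree zero.
Tensor the truncation triangle
\begin{displaymath}
\tau^{\leq -1}P_w\to P_w\to H^0(P_w)\to(\tau^{\leq -1}P_w)[1]
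\end{displaymath}
with $k$ over $\cO_{T,t}$.
The long exact sequence gives $\operatorname{Tor}_1^{\cO_{T,t}}(H^0(P_w),k)=0$.
So $H^0(P_w)$ is flat over $\cO_{T,t}$ by the local criterion for flatness.
The same triangle now gives $\tau^{\leq -1}P_w\otimes^{\mathbf{L}}_{\cO_{T,t}}k\cong 0$, and hence $\tau^{\leq -1}P_w\cong 0$ by Nakayama's lemma.

The complex $P$ has only finitely many nonzero cohomology sheaves, flatness is an open condition, and $\rho$ is closed.
Therefore, after shrinking $T$ around $\Sigma$, we may assume that $P$ is a coherent sheaf flat over $T$.
Let $V\subseteq W$ be defined by its annihilator.
The proper morphism $V\to T$ has finite fibers over $\Sigma$, so it is finite after shrinking $T$ again.
Then $\rho_\ast P$ is locally free, and it has rank one near $\Sigma$.
By Lemma~\ref{lem:rank_one}, $V\to T$ is an isomorphism there.
\end{proof}

\begin{proposition}
\label{prop:rigidity}
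Let $X$ be a proper $k$-scheme, and let $\mathcal{Y}\to B$ be a proper flat morphism of $k$-schemes of finite type.
Let $\mathcal{K}\in\Db(X\times\mathcal{Y})$ and $b\in B(k)$.
Set $Y:=\mathcal{Y}_b$, and let $K$ be the derived restriction of $\mathcal{K}$ to $X\times Y$.
Suppose $K$ is bounded and induces an equivalence $\Db(X)\to\Db(Y)$.
Then $b$ has an open neighborhood $B^\prime$ such that $\mathcal{Y}\times_BB^\prime\cong Y\times B^\prime$ over $B^\prime$.
\end{proposition}

\begin{proof}
Let $K^\prime\in\Db(Y\times X)$ be the kernel of a quasi-inverse, as in Lemma~\ref{lem:inverse}.
Writing $p_{ij}$ for the projections of $Y\times X\times\mathcal{Y}$, form the convolution
\begin{displaymath}
P:=\mathbf{R}(p_{13})_\ast\bigl(p_{12}^\ast K^\prime\otimes^{\mathbf{L}}p_{23}^\ast\mathcal{K}\bigr).
\end{displaymath}
Since $K^\prime$ has finite tor-dimension over $X$, its flat base change $p_{12}^\ast K^\prime$ has finite tor-dimension over $X\times\mathcal{Y}$.
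So the tensor product has bounded coherent cohomology.
As $X$ is proper, $P\in\Db(Y\times\mathcal{Y})$.

The morphism $p_{13}$ is flat, so base change identifies the derived restriction $P_b$ of $P$ to $Y\times Y$ with the convolution of $K^\prime$ and $K$.
Therefore,
\begin{equation}
\label{eq:identity}
\Phi_{P_b}\cong\Phi_K\circ\Phi_{K^\prime}\cong\operatorname{id}\qquad\textrm{on }\Db(Y).
\end{equation}
Consider the proper flat morphism $Y\times\mathcal{Y}\to Y\times B$.
For $y\in Y(k)$, the derived restriction of $P$ to its fiber over $(y,b)$ is $\Phi_{P_b}(\kappa(y))\cong\kappa(y)$.
By Lemma~\ref{lem:points}, $P$ is a line bundle on a section over some open neighborhood of $Y\times\{b\}$.
Since $Y$ is proper, we may shrink $B$ so that this neighborhood is all of $Y\times B$.
The section is then the graph of a $B$-morphism $h\colon Y\times B\to\mathcal{Y}$.

Restricting to $b$, we find $\Phi_{P_b}\cong\mathbf{R}(h_b)_\ast(L_b\otimes -)$ for a line bundle $L_b$ on $Y$.
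By \eqref{eq:identity}, $h_b\colon Y\to Y$ fixes every closed point, so it is finite.
Evaluating \eqref{eq:identity} at $\cO_Y$ gives $(h_b)_\ast L_b\cong\cO_Y$.
Hence, $h_b$ is an isomorphism by Lemma~\ref{lem:rank_one}.
Finally, a morphism between proper flat $B$-schemes which is an isomorphism on the fiber over $b$ is an isomorphism over a neighborhood of $b$ \cite[III, Proposition 4.6.7]{EGA}.
\end{proof}

\begin{theorem}
\label{thm:descent}
Let $k_0\subseteq k$ be an algebraically closed subfield, and let $X_0$ be a proper $k_0$-scheme.
Every Fourier--Mukai partner of $X:=X_0\otimes_{k_0}k$ is isomorphic to $Y_0\otimes_{k_0}k$ for some proper $k_0$-scheme $Y_0$.
\end{theorem}

\begin{proof}
Let $Y$ be a partner, with kernel $K\in\Db(X\times Y)$.
Represent $K$ by a bounded complex of coherent sheaves.
By \cite[IV, \S 8]{EGA} and generic flatness, there are
\begin{itemize}
\item a finitely generated $k_0$-subalgebra $R\subseteq k$,
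\item a proper flat morphism $\mathcal{Y}_0\to B_0:=\Spec(R)$, and
\item a bounded complex $\mathcal{K}_0$ of coherent sheaves on $X_0\times_{k_0}\mathcal{Y}_0$,
\end{itemize}
such that pullback along $\eta\colon\Spec(k)\to B_0$ recovers $Y$ and $K$.
Since $\eta$ factors through the generic point, it is flat, so the pullback of $\mathcal{K}_0$ agrees with its derived pullback.

Extend scalars from $k_0$ to $k$ to obtain $\mathcal{Y}\to B$ and $\mathcal{K}\in\Db(X\times\mathcal{Y})$.
The morphism $\eta$ defines a point $b\in B(k)$.
Its fiber is $Y$, and the derived restriction of $\mathcal{K}$ to $X\times Y$ is $K$.
By Proposition~\ref{prop:rigidity}, all closed fibers of $\mathcal{Y}$ over a nonempty open subscheme $B^\prime\subseteq B$ are isomorphic to $Y$.

It remains to note that $B_0(k_0)$ is dense in $B$.
Indeed, write a function on $B$ as $\sum_i r_i\otimes\lambda_i$, where $r_i\in R$ and the $\lambda_i\in k$ are linearly independent over $k_0$.
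If it vanishes on $B_0(k_0)$, then so does each $r_i$, and $r_i=0$ by the Nullstellensatz.
So $B^\prime$ contains a point coming from some $b_0\in B_0(k_0)$, and we may take $Y_0$ to be the fiber of $\mathcal{Y}_0$ over $b_0$.
\end{proof}

\begin{corollary}
\label{cor:countable}
A proper $k$-scheme has at most countably many Fourier--Mukai partners up to isomorphism.
\end{corollary}

\begin{proof}
A proper $k$-scheme is defined over a countable algebraically closed subfield $k_0\subseteq k$.
There are only countably many isomorphism classes of $k_0$-schemes of finite type.
Now apply Theorem~\ref{thm:descent}.
\end{proof}

\end{document}
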